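# The minimal number of generators of the representation ring of a wreath product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harman gave generating sets for the representation ring of $G\wr S_n$ whose size is linear in $n$. We determine the minimal number of generators for every finite group $G$ and every $n\ge4$, and show that it is asymptotic to $c_G\sqrt n$. For $S_n$ with $n\ge5$ it equals $\lceil\log_2q(n)\rceil$, where $q(n)$ counts partitions into distinct parts. We also extend Harman's explicit generators to all reflection groups $G(r,e,n)$. This settles the case of type $D_{2m}$, which Marin left open.

## 1. Introduction

For a finite group $\Gamma$, let $R(\Gamma)$ be its complex representation ring. Let $\mu(\Gamma)$ be the least number of elements generating $R(\Gamma)$ as a unital ring. Throughout, $G$ is a finite group with $h$ conjugacy classes, and $G_n=G\wr S_n$.

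### Previous results

Marin [M] proved that hooks generate $R(S_n)$, and noted that this is equivalent to results of Butler and Boorman. Harman [H, Theorem 4.1] proved that $R(G_n)$ is generated by the hooks, or the two-row representations, of $S_n$, together with
$$\operatorname{Ind}_{G_j\times G_{n-j}}^{G_n}\big((V^{\otimes j}\otimes\varepsilon_V)\boxtimes\mathbf 1\big),\qquad 1\le j\le n .$$
Here $V$ runs over the nontrivial irreducible representations of $G$, and $\varepsilon_V$ is the trivial or the sign character. Hence
$$\mu(G_n)\le(h-1)n+\lfloor n/2\rfloor .$$
Harman's theorem proves Marin's conjecture in type $B_n$, and type $D_{2m+1}$ follows by restriction. In type $D_{2m}$, Marin [M, §6] showed that the same generators fail, and left open the problem of finding a natural generating set.

Ryba [R1, R2] described the limit of the rings $R(G_n)$ as $n\to\infty$. Bonnafé [B1, B2] computed the Loewy series of $R(S_n)/p$, which contains the case $G=1$ of our tangent space calculation. Generation of character rings by one element is studied in [X]. I know of no earlier sublinear bound for $\mu(G_n)$.

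### New results

For a prime $p$, put $k=\overline{\mathbb F}_p$, and let $W=W(k)$ be its ring of $p$-typical Witt vectors. Let $X_p$ be the set of ring homomorphisms $R(G)\to k$. It is identified with the set of $p$-regular classes of $G$, on which Frobenius acts by $p$-th powers. There is a decomposition into local rings
$$R(G)\otimes W=\prod_{x\in X_p}O_x,\qquad h_x=\operatorname{rank}_WO_x,\qquad\sum_xh_x=h .$$

In §4 we attach to $O_x$ positive integers $a_{x,1},\dots,a_{x,h_x}\le p\lceil h_x/p\rceil$, called its *exponents*. They do not depend on $n$ and are determined by a finite computation. Two cases are explicit:

- If $p\nmid|G|$, the only exponent is $p$.
- If $G$ is cyclic and $|G|$ has $p$-part $Q>1$, the exponents are $1,2,\dots,Q$.

Put
$$\nu_x(m)=\#\{(i,j): j\ge0,\ a_{x,i}\,p^j\le m\}.$$
Let $\mathcal X_p(n)$ be the set of arrays $\mathbf m=(m_{d,x})$ of nonnegative integers, indexed by $x\in X_p$ and $d\ge1$ prime to $p$, with $\sum d\,m_{d,x}=n$. Frobenius acts on this set through $X_p$. Define
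$$P_p(n)=\min\{s:\mathcal X_p(n)\text{ embeds Frobenius-equivariantly in }k^s\},$$
$$E_p(n)=\max_{\mathbf m\in\mathcal X_p(n)}\sum_{d,x}\nu_x(m_{d,x}).$$
If Frobenius acts trivially, then $P_p(n)=\lceil\log_p|\mathcal X_p(n)|\rceil$.

**Theorem A.** *For every finite group $G$ and every $n\ge4$,*
$$\mu(G\wr S_n)=\max_p\max\{P_p(n),E_p(n)\}\le\lceil3h\sqrt n\,\rceil .$$
*The minimum is attained by characters of actual representations. As $n\to\infty$, we have $\mu(G\wr S_n)\sim c_G\sqrt n$, where*
$$c_G=\max_p\ \sqrt{1-\tfrac1p}\ \max\left\{\frac{\pi}{\ln p}\sqrt{\frac{2\sigma_p}{3}},\ 2\sqrt{I_p}\right\}.$$
*Here $\sigma_p=\sum_o1/|o|$, summed over the Frobenius orbits $o$ on $X_p$, and*
$$I_p=\sum_{x\in X_p}\int_0^\infty\max_{m\ge0}\big(\nu_x(m)-tm\big)\,dt .$$

**Theorem B.** *Let $q(n)$ be the number of partitions of $n$ into distinct parts. Then*
$$\mu(S_n)=\lceil\log_2q(n)\rceil\qquad\text{for all }n\ge5 .$$
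*For the Weyl groups of types $B$ and $D$, we have $\mu(B_n)\sim\mu(D_n)\sim\sqrt{17n/2}$.*

For example, $\mu(S_{100})=19$, whereas Harman's bound is $50$.

For the last theorem, view $G(r,1,n)=C_r\wr S_n$ as a group of monomial matrices. For $0\le j<r$, let $V_j$ be the representation obtained by raising the nonzero entries to the $j$-th power. By [H, Theorem 4.2], the $\bigwedge^iV_j$ generate $R(G(r,1,n))$.

For $f\mid\gcd(r,n)$, consider the irreducible representation of $G(r,1,n)$ whose $r$-tuple of partitions has $(n/f)$ in positions $0,r/f,\dots,(f-1)r/f$ and is empty elsewhere. Its restriction to $G(r,f,n)$ has $f$ irreducible constituents. Let $\mathcal Y_f$ consist of any $f-1$ of them.

**Theorem C.** *Let $e\mid r$. The ring $R(G(r,e,n))$ is generated by the restrictions of the $\bigwedge^iV_j$ and of the members of $\mathcal Y_f$ for $f\mid\gcd(e,n)$. For fixed $r$ and $e$, we have $\mu(G(r,e,n))\sim c_{C_r}\sqrt n$.*

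In particular, $R(D_{2m})$ is generated by Marin's exterior powers and one further irreducible representation, of dimension $\frac12\binom{2m}{m}$.

**Remark.** The generators in Theorem A come from the Chinese remainder theorem and need not be irreducible. No subfamily of Harman's generators achieves a sublinear bound. Indeed, evaluate them on permutations of cycle type $(l,n-l)$, for $1\le l\le n/2$.

- An induced generator with $j<n$ is nonzero for at most one $l$. For $j=n$ it is constant.
- A two-row character is a difference of two characters of this kind.
- The hook values are, up to sign, the coefficients of $(1+t+\dots+t^{l-1})(1-t^{n-l})$.

So each generator changes value at most three times as $l$ increases. A generating set separates conjugacy classes, so a generating subfamily has at least $(\lfloor n/2\rfloor-1)/3$ members.

## 2. A local criterion

Let $M_f(s)$ be the number of points of $k^s$ whose Frobenius orbit has length exactly $f$. For $s\ge1$,
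$$p^{f(s-1)+1}\le M_f(s)\le p^{fs}.\tag{1}$$
For the lower bound, choose the first coordinate of degree exactly $f$, which can be done in at least $p$ ways, and choose the others in $\mathbb F_{p^f}$.

A finite set with a Frobenius action embeds equivariantly in $k^s$ if and only if it has at most $M_f(s)$ points of exact period $f$, for every $f$. In particular, it embeds if it has at most $p^s$ elements.

For a ring homomorphism $\varphi:A\to k$, let $T_\varphi$ be the tangent space. It consists of the additive maps $D:A\to k$ satisfying $D(ab)=\varphi(a)D(b)+D(a)\varphi(b)$.

The next lemma is a case of the local–global principle of Pleasants and Lenstra; see [P, KMP]. We include a proof.

**Lemma 1.** *Let $A=R(\Gamma)$. If $A$ is generated by $s$ elements, then for every prime $p$:*

1. *$\operatorname{Hom}(A,k)$ embeds Frobenius-equivariantly in $k^s$;*
2. *$\dim T_\varphi\le s$ for all $\varphi\in\operatorname{Hom}(A,k)$.*

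*Conversely, if these conditions hold for every $p$ and $s\ge2$, then $A$ is generated by $s$ characters of actual representations.*

*Proof.* For necessity, evaluate $\varphi$ and $D$ on the generators.

Suppose the conditions hold at $p$, with $s\ge1$. The local factors $A_i$ of $A/pA$ correspond to the Frobenius orbits on $\operatorname{Hom}(A,k)$. Condition 1 gives distinct maximal ideals of $\mathbb F_p[z_1,\dots,z_s]$ having the same residue fields $K_i$ as the $A_i$.

The completion at the $i$-th ideal is a power series ring in $s$ variables over $K_i$. It maps onto $A_i$ by condition 2 and Cohen's structure theorem. Since $A_i$ is Artinian, the polynomial ring also maps onto $A_i$. The kernels are pairwise comaximal, so $A/pA$ has $s$ generators.

If $p>|\Gamma|$, the character table is invertible modulo $p$, so $A/pA$ is reduced of dimension less than $p$. By what we have just proved, it has one generator.

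Now let $s\ge2$, and fix a generating $s$-tuple of $A/pA$ for each $p\le|\Gamma|$. Choose a character $\chi_1$ that is congruent to the first member of each tuple and takes distinct values on distinct classes. This is possible because finitely many hyperplanes cannot cover the characters in a congruence class. By the Vandermonde determinant, $\mathbb Z[\chi_1]$ has finite index in $A$.

By the Chinese remainder theorem, choose characters $\chi_2,\dots,\chi_s$ completing the chosen tuples, such that $\chi_2$ also generates $A/pA$ for each $p>|\Gamma|$ dividing this index. Then $\mathbb Z[\chi_1,\dots,\chi_s]$ maps onto $A/pA$ for every $p$, so it equals $A$. ∎

## 3. Points and tangent spaces of $R(G_n)$

Ryba [R2] identified the limit ring with an algebra of distributions on the unit group of $R(G)\otimes\mathbb W$, where $\mathbb W$ denotes big Witt vectors. We use a version of this idea for fixed $n$, in which $n$ imposes bounds on pole orders.

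A *polynomial function* on $O_x$ is a polynomial over $k$ in finitely many Witt coordinates of the coefficients with respect to a $W$-basis. This notion is independent of the basis, because Witt addition and multiplication are polynomial.

Let $\xi:O_x\to k$ be the residue map. In a basis consisting of $1$ and elements of the maximal ideal, $\xi$ is one of the coordinates. The unit group is $O_x^\times=\{\xi\ne0\}$. Define
$$H_x(m)=\{f\in\operatorname{Hom}(O_x^\times,(k,+)):\ \xi^mf\text{ extends to a polynomial function on }O_x\}.$$
We have $H_x(0)=0$, because for polynomial $f$ the identity $f(uv)=f(u)+f(v)$ extends to $v=0$.

**Proposition 2.** *There is a Frobenius-equivariant bijection $\operatorname{Hom}(R(G_n),k)\cong\mathcal X_p(n)$. The tangent space at $\mathbf m$ is isomorphic to $\bigoplus_{d,x}H_x(m_{d,x})$.*

*Proof.* The ring scheme $\mathbb W$ has the ring of symmetric functions as its coordinate ring. The power sums $\mathsf p_l$ are its ghost components, so they are ring homomorphisms. A function $f$ is homogeneous of degree $n$ when $f([t]u)=t^nf(u)$ for Teichmüller elements $[t]$.

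For a commutative ring $B$, put $\mathcal M(B)=R(G)\otimes\mathbb W(B)$. Write its elements as $u=\sum_{\gamma\in\operatorname{Irr}G}\gamma\otimes u_\gamma$. The irreducible characters $\chi^\lambda$ of $G_n$ are indexed by families of partitions $(\lambda(\gamma))_\gamma$ of total size $n$. The products of Schur functions
$$s_\lambda(u)=\prod_\gamma s_{\lambda(\gamma)}(u_\gamma)$$
form a $\mathbb Z$-basis of the functions of degree $n$ on $\mathcal M$. Put
$$\Omega(u)=\sum_\lambda\chi^\lambda\otimes s_\lambda(u)\in R(G_n)\otimes B .$$

Suppose $g\in G_n$ has cycles of lengths $l_i$ with cycle products $g_i$. The Frobenius character formula for wreath products [Mac, Chapter I, Appendix B] states that
$$\sum_\lambda\chi^\lambda(g)s_\lambda(u)=\prod_i\Big(\sum_\gamma\gamma(g_i)\,\mathsf p_{l_i}(u_\gamma)\Big).$$
Each factor on the right is a ring homomorphism $\mathcal M(\mathbb C)\to\mathbb C$. Thus $\Omega(uv)=\Omega(u)\Omega(v)$ and $\Omega(1)=1$ when $B=\mathbb C$. These are polynomial identities with integer coefficients, so they also hold for $B=k$.

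For an additive map $\varphi:R(G_n)\to k$, put $\hat\varphi=\sum_\lambda\varphi(\chi^\lambda)s_\lambda$. This identifies additive maps with homogeneous polynomial functions of degree $n$ on $\mathcal M(k)$. The $s_\lambda$ are linearly independent functions, so the elements $\Omega(u)$ span $R(G_n)\otimes k$. Hence $\varphi$ is a ring homomorphism exactly when $\hat\varphi$ is multiplicative and $\hat\varphi(1)=1$. Likewise, $D\in T_\varphi$ exactly when
$$\hat D(uv)=\hat\varphi(u)\hat D(v)+\hat D(u)\hat\varphi(v).\tag{2}$$

Over $\mathbb Z_{(p)}$, the ring scheme $\mathbb W$ is a product of copies of the $p$-typical Witt scheme, indexed by the integers $d$ prime to $p$. The ghost components of the $d$-th copy are the $\mathsf p_{dp^j}$ [He, §1]. Therefore
$$\mathcal M(k)=\prod_{d,x}O_x,$$
compatibly with polynomial functions. The residue map of the factor $(d,x)$ is
$$\xi_{d,x}(u)=\sum_\gamma x(\gamma)\,\mathsf p_d(u_\gamma),$$
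which has degree $d$.

A unital multiplicative polynomial function is the product of its restrictions to the finitely many factors it involves. Each restriction has no zeros outside $\{\xi=0\}$, so it is a power of $\xi$ by the Nullstellensatz. The ring homomorphisms are therefore given by
$$\hat\varphi=\prod_{d,x}\xi_{d,x}^{m_{d,x}},\qquad\mathbf m\in\mathcal X_p(n).$$
Frobenius acts on the coefficients of $\hat\varphi$, so this bijection is equivariant.

If (2) holds, then $\hat D/\hat\varphi$ is a homomorphism $\prod O_x^\times\to k$ involving finitely many factors. It is the sum of its restrictions $f_{d,x}$. Setting all other components equal to $1$ shows that $f_{d,x}\in H_x(m_{d,x})$.

Conversely, given such $f_{d,x}$, the function $\hat\varphi\sum f_{d,x}$ is polynomial. It satisfies (2) on units, and hence everywhere. Each $f_{d,x}$ vanishes on Teichmüller units, since these are $p$-th powers. So the function is homogeneous of degree $n$. ∎

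## 4. The exponents

Fix $x$. Write $O=O_x$, $H(m)=H_x(m)$ and $H=\bigcup_mH(m)$. Let $H^{(p)}=\{f^p:f\in H\}$, which is a $k$-subspace of $H$.

**Lemma 3.** *The space $H/H^{(p)}$ has dimension $h_x$. It is spanned by the image of $H(p\lceil h_x/p\rceil)$.*

*Proof.* In Witt coordinates, $U=(O/p^3O)^\times$ is a connected commutative affine algebraic group, open in $k^{3h_x}$. The $p$-adic logarithm shows that $(1+p^2O)^p=1+p^3O$. Every element of $H$ therefore factors through $U$, and $H=\operatorname{Hom}(U,\mathbb G_a)$.

The same equality shows that if $u^p\equiv1\pmod{p^3}$, then $u$ is a $p$-th root of unity in $O$ times an element of $1+p^2O$. There are finitely many such roots of unity, because $O[1/p]$ is a finite product of fields. So the kernel of the $p$-th power map on $U$ has dimension $h_x$, and so does $U/U^p$.

A connected commutative affine group of exponent $p$ over $k$ is a vector group [Se, Chapter VII, Proposition 11]. Thus $H$ is the space of additive polynomials in $h_x$ variables, and $\dim H/H^{(p)}=h_x$.

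For the second assertion, let $\phi$ be the tensor product of the Adams operation $\psi^p$ and the Frobenius of $W$. It is a ring endomorphism of $R(G)\otimes W$ with $\phi(u)\equiv u^p\pmod p$. It therefore fixes idempotents and preserves $O$. Consider the associated $p$-derivation and its logarithmic derivative:
$$\delta(u)=\frac{\phi(u)-u^p}{p},\qquad \ell(u)=\delta(u)u^{-p}\bmod p .$$
Since $\phi(u)/u^p=1+p\,\delta(u)u^{-p}$ is multiplicative, $\ell:O^\times\to O/pO$ is a homomorphism.

The elements $\delta(u+v)$ and $\delta(uv)$ are integer polynomials in $u,v,\delta(u),\delta(v)$. Also $\delta(w)\equiv w_1\pmod p$ for $w=(w_0,w_1,\dots)\in W$. So the coordinates of $\delta(u)\bmod p$ are polynomial functions of $u$.

Write $u\bmod p=\xi+z$, where $z$ is nilpotent. Then $z^{h_x}=0$, and
$$\ell(u)=\delta(u)\sum_{0\le pj<h_x}(-1)^j\,\xi^{-p(j+1)}z^{pj}.\tag{3}$$
Hence $\omega\circ\ell\in H(p\lceil h_x/p\rceil)$ for every linear form $\omega$ on $O/pO$.

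For $y\in O$ and $t\in k$, we have
$$\delta(1+[t]y)\equiv t^p\delta(y)-\sum_{0<i<p}\tfrac1p\tbinom pi t^iy^i\pmod p .$$
So the rational function $t\mapsto\omega(\ell(1+[t]y))$ has derivative $-\omega(y)$ at $t=0$. An element of $H^{(p)}$ would give derivative zero. Thus $\omega\mapsto\omega\circ\ell$ is injective into $H/H^{(p)}$. By dimension, it is also surjective. ∎

Define the *exponents* $a_{x,1},\dots,a_{x,h_x}$ by requiring that the image of $H(m)$ in $H/H^{(p)}$ have dimension $\#\{i:a_{x,i}\le m\}$ for all $m$. By Lemma 3, they lie between $1$ and $p\lceil h_x/p\rceil$.

Taking $p$-th powers multiplies pole orders along $\xi=0$ by $p$. So $H(m)\cap H^{(p)}$ consists of the $p$-th powers of the elements of $H(\lfloor m/p\rfloor)$. This gives
$$\dim H(m)=\#\{i:a_{x,i}\le m\}+\dim H(\lfloor m/p\rfloor),$$
and by iteration
$$\dim H_x(m)=\nu_x(m).\tag{4}$$
By Proposition 2, the exponents can thus be read off from the finitely many rings $R(G_m)/p$ with $m\le p\lceil h_x/p\rceil$.

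If $p\nmid|G|$, then $O_x=W$. If $G$ is cyclic and $|G|$ has $p$-part $Q$, then $O_x\cong W[C_Q]$. The values stated in §1 therefore follow from the next lemma.

**Lemma 4.** *The exponent of $W$ is $p$. For a power $Q>1$ of $p$, the exponents of $W[C_Q]$ are $1,\dots,Q$.*

*Proof.* For $f\in H(a)$, call the polynomial $(\xi^af)|_{\xi=0}$ its leading coefficient. If $a$ is not an exponent, then $H(a)\subseteq H(a-1)+H^{(p)}$. In that case every leading coefficient is a $p$-th power, possibly zero.

Allow $Q=1$. Use the basis $1,y,\dots,y^{Q-1}$, where $1+y$ generates $C_Q$. Write
$$\bar u=u\bmod p=\xi+cy+\cdots\in k[y]/(y^Q).$$
Let $(\xi,w_1,\dots)\in W$ be the constant coefficient of $u$. The augmentation commutes with $\delta$, so the constant coefficient of $\delta(u)\bmod p$ is $w_1$.

Suppose $a<Q$ and $p\nmid a$. The coefficient of $y^{a-1}$ in $\bar u^{-1}\,d\bar u/dy$ lies in $H(a)$ and has leading coefficient $\pm c^a$.

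Suppose $a=p(j+1)$ with $0\le pj<Q$. By (3), the coefficient of $y^{pj}$ in $\ell(u)$ lies in $H(a)$ and has leading coefficient $\pm c^{pj}w_1$.

None of these leading coefficients is a $p$-th power. We have found $Q$ distinct exponents, and by Lemma 3 there are no others. ∎

## 5. Proof of Theorem A

### The exact formula

By Proposition 2 and (4), the two conditions of Lemma 1 say that $s\ge P_p(n)$ and $s\ge E_p(n)$.

The ring $R(G_n)$ maps onto $R(S_n)$. By Lemma 4, the latter has a tangent space of dimension $\lfloor\log_2n\rfloor$ at $p=2$. Thus $E_2(n)\ge2$ for $n\ge4$. Lemma 1 now gives the formula and the assertion about actual representations.

### Uniform bounds

Put $\rho=1-1/p$. For $t>0$, the generating function of $|\mathcal X_p(n)|$ and comparison with an integral give
$$\ln|\mathcal X_p(n)|\le nt+h\sum_{j\ge1}\ln\sum_{i=0}^{p-1}\exp(-ijt)\le nt+\frac{h\rho\pi^2}{6t}.$$
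Optimizing in $t$ and using (1), we obtain
$$P_p(n)\le\Big\lceil\frac{\pi}{\ln p}\sqrt{2\rho hn/3}\Big\rceil\le\big\lceil2.62\sqrt{hn}\,\big\rceil.\tag{5}$$

Fix $\mathbf m$ and $x$. Put $n_x=\sum_dd\,m_{d,x}$ and $v_x=\sum_d\nu_x(m_{d,x})$. The integers $dp^j$ with $j\ge0$ and $p^j\le m_{d,x}$ are distinct and have sum at most $2n_x$. There are thus at most $2\sqrt{n_x}$ of them, and $v_x\le2h_x\sqrt{n_x}$. So $E_p(n)\le2h\sqrt n$. Together with (5), this proves $\mu(G_n)\le\lceil3h\sqrt n\,\rceil$.

If $p\nmid|G|$, then $v_x$ counts exactly those pairs $(d,j)$ above that have $j\ge1$. Summing the distinct integers $dp^{j-1}$ gives, for $n_x>0$,
$$\frac{v_x(v_x+1)}2<\frac{n_x}{p-1}.\tag{6}$$
By Cauchy–Schwarz,
$$E_p(n)\le\sqrt{2hn/(p-1)}\qquad(p\nmid|G|).\tag{7}$$

The coefficients of $\sqrt n$ in the first bound of (5) and in (7) tend to zero as $p\to\infty$. It therefore suffices to find the asymptotics of $P_p$ and $E_p$ for each fixed $p$.

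### Asymptotics of $P_p$

Let $N_f(n)$ be the number of arrays fixed by the $f$-th power of Frobenius. By (1),
$$\log_pN_1(n)\le P_p(n)\le2+\max_f\tfrac1f\log_pN_f(n),$$
where $f$ runs over the divisors of the order of Frobenius on $X_p$.

A fixed array consists of a partition $\lambda_o$ into parts prime to $p$ for each orbit $o$ of $\mathrm{Frob}^f$, subject to $\sum|o||\lambda_o|=n$. The logarithm of the number of partitions of $j$ into parts prime to $p$ is asymptotic to $\pi\sqrt{2\rho j/3}$ [E].

Put $\sigma^{(f)}=\sum_o1/|o|$. By Cauchy–Schwarz, the maximum of $\sum_o\sqrt{|\lambda_o|}$ is $\sqrt{n\sigma^{(f)}}+O(1)$. Rounding errors can be absorbed by the orbit of length one given by dimension modulo $p$. There are only polynomially many choices for the sizes $|\lambda_o|$, so
$$\ln N_f(n)\sim\pi\sqrt{2\rho\,\sigma^{(f)}n/3}.$$

A Frobenius orbit of length $l$ splits into $\gcd(f,l)$ orbits of length $l/\gcd(f,l)$. Hence $\sigma^{(f)}\le f^2\sigma_p$, and
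$$P_p(n)\sim\frac{\pi}{\ln p}\sqrt{2\rho\,\sigma_pn/3}.$$

### Asymptotics of $E_p$

Let $g_x(t)=\max_m(\nu_x(m)-tm)$, and let $m_x(t)$ be the least maximizer. We have $\nu_x(m)=O(\log(m+1))$ and $\nu_x(0)=0$. It follows that $m_x(t)=0$ for large $t$, and that
$$0\le t\,m_x(t)\le\nu_x(m_x(t))=O(\log(1/t))\qquad(t\to0).$$

The function $g_x$ is piecewise linear with slope $-m_x(t)$. Integration by parts gives
$$\sum_x\int_0^\infty t\,m_x(t)\,dt=I_p,\qquad\sum_x\int_0^\infty\nu_x(m_x(t))\,dt=2I_p .$$
If $\Phi(t)$ is any of $g_x(t)$, $t\,m_x(t)$ or $\nu_x(m_x(t))$, the bounds above give convergence of Riemann sums:
$$\tau\sum_{p\nmid d}\Phi(\tau d)\longrightarrow\rho\int_0^\infty\Phi(t)\,dt\qquad(\tau\to0).$$

For every $\tau>0$ we have $E_p(n)\le\tau n+\sum_{d,x}g_x(\tau d)$. Taking $\tau=\sqrt{\rho I_p/n}$ gives
$$E_p(n)\le(2+o(1))\sqrt{\rho I_pn}.$$

For the lower bound, fix $\epsilon>0$. Take $\tau=(1+\epsilon)\sqrt{\rho I_p/n}$ and $m_{d,x}=m_x(\tau d)$. Then
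$$\sum d\,m_{d,x}\sim\frac{n}{(1+\epsilon)^2},\qquad\sum\nu_x(m_{d,x})\sim\frac{2\sqrt{\rho I_pn}}{1+\epsilon}.$$
For large $n$, increase one entry $m_{1,x}$ until the first sum equals $n$. This does not decrease the second sum. Hence $E_p(n)\sim2\sqrt{\rho I_pn}$, which completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### Symmetric groups

Let $G=1$, $n\ge5$, and $s(n)=\lceil\log_2q(n)\rceil$. The function $s$ is nondecreasing, and $s(n)\ge2$. By Euler's theorem on odd and distinct parts, $P_2(n)=s(n)$. We must show that no other term in Theorem A is larger.

Put $E=E_p(n)$; we may assume $E\ge3$. By (6), $n>E(E+1)/2\ge2E$. Each subset of $\{1,\dots,E-1\}$ extends to a partition of $n$ into distinct parts by adding one part larger than $E$. The partition $(n-E,E)$ is a further one. So $q(n)>2^{E-1}$, and $E\le s(n)$.

It remains to prove $|\mathcal X_p(n)|\le p^{s(n)}$ for odd $p$. Let $\operatorname{par}(n)$ be the partition function. For $n=5,\dots,9$, the values of $s(n)$ are $2,2,3,3,3$ and those of $|\mathcal X_3(n)|$ are $5,7,9,13,16$. Also $\operatorname{par}(n)\le5^{s(n)}$ for these $n$. So the inequality holds in this range.

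For $n\ge10$ we show that $\operatorname{par}(n)\le3^{s(n)}$. Each row of the following table satisfies $\operatorname{par}(b)\le3^{s(a)}$, which covers $a\le n\le b$.

| $a$ | $b$ | $q(a)$ | $s(a)$ | $\operatorname{par}(b)$ |
|---|---|---|---|---|
| 10 | 12 | 10 | 4 | 77 |
| 13 | 16 | 18 | 5 | 231 |
| 17 | 20 | 38 | 6 | 627 |
| 21 | 25 | 76 | 7 | 1958 |
| 26 | 30 | 165 | 8 | 5604 |
| 31 | 36 | 340 | 9 | 17977 |
| 37 | 42 | 760 | 10 | 53174 |
| 43 | 49 | 1610 | 11 | 173525 |
| 50 | 56 | 3658 | 12 | 526823 |
| 57 | 63 | 7917 | 13 | 1505499 |
| 64 | 79 | 16444 | 15 | 13848650 |
| 80 | 96 | 77312 | 17 | 118114304 |
| 97 | 115 | 345856 | 19 | 1064144451 |
| 116 | 129 | 1611388 | 21 | 4835271870 |

Now let $n\ge130$. Gauss's identity
$$\sum_nq(n)z^n=\sum_{j\ge0}z^{j(j+1)/2}\cdot\sum_m\operatorname{par}(m)z^{2m}$$
gives $q(n)\ge\operatorname{par}(\lfloor n/2\rfloor)$. By [BO, proof of Theorem 2.1], $\operatorname{par}(m)$ lies strictly between the two numbers
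$$\frac{\sqrt3}{12m}\Big(1\pm\frac1{\sqrt m}\Big)\exp\Big(\frac\pi6\sqrt{24m-1}\Big).$$
Consequently
$$\log_2q(n)>2.6\sqrt n-\log_2(4n),\qquad\log_3\operatorname{par}(n)<2.335\sqrt n-\log_3(6n).$$
The first right-hand side minus the second exceeds $0.05$ at $n=130$ and increases thereafter. This proves $\mu(S_n)=s(n)$.

### Types $B$ and $D$

Let $G=C_2$. At $p=2$ there is a single $x$, with exponents $1$ and $2$. Thus $\nu_x(m)=2\lfloor\log_2m\rfloor+1$ for $m\ge1$. The maximizer $m_x(t)$ equals $0$ for $t>3/2$ and $2$ for $1<t<3/2$. For $j\ge2$, it equals $2^j$ on $2^{1-j}<t<2^{2-j}$. Therefore
$$I_2=\int_0^\infty t\,m_x(t)\,dt=\frac54+\sum_{j\ge2}6\cdot2^{-j}=\frac{17}4,$$
and $E_2(n)\sim\sqrt{17n/2}$.

We have $P_2(n)\sim\pi\sqrt{n/3}/\ln2<2.62\sqrt n$. By (5) and (7), odd primes contribute at most $\lceil2.7\sqrt n\,\rceil$. Since $\sqrt{17/2}>2.9$, we conclude that $c_{C_2}=\sqrt{17/2}$. The assertion for $D_n=G(2,2,n)$ follows from Theorem C. ∎

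## 7. Proof of Theorem C

Put $\Gamma=G(r,1,n)$ and $N=G(r,e,n)$. For a monomial matrix of any size, let $\eta$ be the $(r/e)$-th power of the product of its nonzero entries. Then $N=\ker\eta$, and $\Gamma/N$ is cyclic of order $e$.

We prove the generation statement by induction on $e$. The case $e=1$ is Harman's theorem, so let $e>1$. By induction, the subring generated by the listed representations contains
$$J=\sum_{f\mid e,\ f<e}\operatorname{Res}_NR(G(r,f,n)).$$

We use difference characters, which for these groups go back to Stembridge [St]. For $\psi\in R(N)$ and $g\in N$, put
$$\Delta\psi(g)=\frac1{|N|}\sum_{a\in\Gamma}\eta(a)\psi(aga^{-1}).$$

**Step 1: $\ker\Delta\subseteq J$.** By Clifford theory for cyclic quotients, $\operatorname{Res}_NR(G(r,f,n))$ is spanned by the $G(r,f,n)$-orbit sums in $\operatorname{Irr}N$. So $J$ contains every irreducible character whose $\Gamma$-orbit has length less than $e$.

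The span of an orbit of length $e$ is the regular module $\mathbb Z[C_e]$. On it, the kernel of $\Delta$ is the kernel of the map $\mathbb Z[C_e]\to\mathbb Z[\zeta_e]$ given by a faithful character. This ideal is generated by the sums over the subgroups of prime order. That is clear for prime powers $e$, and follows in general by taking tensor products. So this kernel lies in $J$. Since $\Delta$ preserves the complex span of each orbit, the claim follows.

**Step 2: the orbits of length $e$.** These correspond to the irreducible characters of $\Gamma$ fixed by multiplication by $\eta$. This operation shifts an $r$-tuple of partitions by $r/e$. If $e\nmid n$, there are no such orbits and we are done.

Suppose $n=em$. Let $\mathcal B=G(r,1,m)^e$ be the block diagonal subgroup. The fixed irreducible characters are
$$M_L=\operatorname{Ind}_{\mathcal B}^\Gamma(L\boxtimes L\eta\boxtimes\dots\boxtimes L\eta^{e-1}),$$
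where $L\in\operatorname{Irr}G(r,1,m)$ is supported in positions $0,\dots,r/e-1$.

Let $c$ be the permutation matrix sending block $i$ to block $i+1$ modulo $e$. Put $K=\mathcal B\rtimes\langle c\rangle$ and $K_0=K\cap N$. For $b=(b_0,\dots,b_{e-1})\in\mathcal B$, define
$$\theta(bc^j)=\prod_i\eta(b_i)^i .$$
Then $\theta(cbc^{-1})=\theta(b)\eta(b)$. It follows that $\theta$ is a linear character of $K_0$, and that
$$\theta(bwb^{-1})=\eta(b)^{-j}\theta(w)\qquad(b\in\mathcal B,\ w\in\mathcal Bc^j).\tag{8}$$

Let $\tilde L$ be the character of $K$ on $L^{\otimes e}$, with $c$ permuting the factors. Put
$$Y_L=\operatorname{Ind}_{K_0}^N(\theta\tilde L).$$
By Mackey's formula, $M_L|_N=\operatorname{Ind}_{\mathcal B\cap N}^N(\theta\tilde L)$. This contains $Y_L$, which has degree $\dim M_L/e$. Hence $Y_L$ is one of the $e$ conjugate irreducible constituents of $M_L|_N$. In particular, $\mathcal Y_e$ consists of all but one of the conjugates of $Y_{\mathbf 1}$.

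**Step 3: reduction to $L=\mathbf 1$.** The formula for induced characters gives
$$\Delta Y_L(g)=\frac1{|K_0|}\sum_{\substack{a\in\Gamma\\ w=aga^{-1}\in K}}\eta(a)\,\theta(w)\,\tilde L(w).$$
By (8), replacing $a$ by $ba$ multiplies a term with $w\in\mathcal Bc^j$ by $\eta(b)^{1-j}$. Since $\eta|_{\mathcal B}$ has order $e$, only the terms with $w\in\mathcal Bc$ survive.

For such $w$, we have $\tilde L(w)=L(w')$, where $w'\in G(r,1,m)$ is the restriction of $w^e$ to the first block. The cycles of $w'$ correspond to those of $w$, with the same cycle products and with lengths divided by $e$. Writing $V_j'$ for the analogue of $V_j$ in rank $m$, we get
$$\det(1-tw\mid V_j)=\det(1-t^ew'\mid V_j').$$

By Harman's theorem, $L$ is an integer polynomial in the $\bigwedge^iV_j'$. Substitute $(-1)^{(e-1)i}\bigwedge^{ei}V_j$ for $\bigwedge^iV_j'$ in this polynomial. We obtain $\Psi\in R(\Gamma)$ with $L(w')=\Psi(w)=\Psi(g)$ in every surviving term. Therefore
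$$\Delta Y_L=\Psi\,\Delta Y_{\mathbf 1}=\Delta(\Psi Y_{\mathbf 1}).$$

By Step 1, $Y_L\in\Psi Y_{\mathbf 1}+J$. Since $J$ is stable under $\Gamma$, the ring $R(N)$ is generated by $J$ and the conjugates of $Y_{\mathbf 1}$. The sum of these conjugates is $M_{\mathbf 1}|_N\in J$, so any one of them may be omitted. This completes the induction.

**Step 4: asymptotics.** The generation statement gives
$$\mu(G(r,e,n))\le\mu(G(r,1,n))+\sum_{f\mid e}(f-1).$$

For the lower bound, choose $n'$ with $n-r<n'\le n$ and $n'\equiv1\pmod r$. On $G(r,1,n')$, the representation $V_j$ restricts to its analogue plus trivial summands. By Harman's theorem, the restriction map $R(G(r,1,n))\to R(G(r,1,n'))$ is therefore onto.

Using scalar matrices, $G(r,1,n')=G(r,r,n')\times C_r$. So $R(G(r,1,n))$ maps onto $R(G(r,r,n'))$, and this map factors through $R(G(r,e,n))$. Since $R(C_r)$ has one generator,
$$\mu(G(r,e,n))\ge\mu(G(r,r,n'))\ge\mu(G(r,1,n'))-1 .$$
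Theorem A now gives $\mu(G(r,e,n))\sim c_{C_r}\sqrt n$. ∎
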